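# The ideal-gas curve of the GHWS model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the normalized fluctuations of activity $\varsigma$ of the Greenberg–Hastings automaton on a Watts–Strogatz network (the GHWS model). The result is proved in the stationary state of the infinite network, for large coordination number $K$ and every rewiring probability. One explicit equation gives the curve $\varsigma=1$. It runs from coupling $\sqrt K+O(1)$ in the ordered phase to $\ln(K/2)+o(1)$ in the disordered phase, so the equally spaced discretization seen numerically near $K=6$ does not persist. Along this curve the activity relaxes according to a Lambert function, which replaces the stretched exponential.

*count the silent neighbourhoods first*

Reyes [1] proposed, from simulations, that the parameter space of the GHWS model [2] is divided by equally spaced couplings:

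$$\sigma_{ms}=\Delta_\sigma(1+s+m).\tag{1}$$

Here $\sigma=rK$, $r$ is the transmission probability, and $s=0,1$ labels the disordered and ordered phases. The level $m=0$ is the extinct-active frontier. The level $m=1$ is the ideal-gas curve $\varsigma=1$, where

$$\varsigma=\frac{N\,\mathrm{Var}(\text{fraction of excited nodes})}{F(1-F)},\tag{2}$$

$N$ is the number of nodes and $F$ is the mean activity. Agreement with (1) was good near $K=6$, $N=1000$, and varied with $K$ and $N$. Along curves of constant $\varsigma$, coupling and activity were fitted by stretched exponentials in $x=p/(1-p)$, with $p$ the rewiring probability.

We know of no earlier calculation of these curves. The mean-field theory in [3] gives the frontier. Refractoriness is a known source of negative correlations [4], and variances in related models have been obtained by moment closure [5] and diffusion approximation [6]. We use no closure, and we report no simulations.

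The model is that of [2]. Each node of a ring owns $K/2$ links to its clockwise neighbours, and the far end of each link is rewired with probability $p$. At each step excited nodes become passive and passive nodes become susceptible. A susceptible node with *at least one* excited neighbour becomes excited with probability $r$. Initial states are independent and uniform.

Means and variances are taken at fixed network. We let $N\to\infty$ at fixed $K$ to define $F_t$ and $\varsigma_t$, and then let $t\to\infty$. Put $y=1-p$, $f=r/(1+2r)$, and

$$h=\big[(1-f)(1-yf)e^{-pf}\big]^{K/2},\tag{3}$$

$$\Phi(\sigma,p)=e^{-\sigma}\Big[1-y^2+2y^2\!\int_0^1(1-z)\,e^{\sigma y^2z}\,dz\Big].\tag{4}$$

**Theorem.** *There are absolute positive constants $\sigma_0,r_0,c,C$ such that the following holds for all large even $K$ and all $p\in[0,1]$.*

*(a) For $\sigma_0\le\sigma\le r_0K$, the limits $F$ and $\varsigma$ exist and are continuous in $\sigma$. With $\varepsilon=r+e^{-c\sigma}$, we have $F=re^{O(\varepsilon)}$ and*

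$$\varsigma-1=\sigma^2h\Big[\Phi(\sigma,p)\,e^{O(\varepsilon+pr\sigma)}-\frac2K\,e^{O(\varepsilon)}\Big].\tag{5}$$

*(b) Let $\sigma_*$ be the unique solution of*

$$\Phi(\sigma_*,p)=2/K,\tag{6}$$

*and let $\delta=C(\sigma_*^2/K+K^{-c})$. In the range of (a), $\varsigma>1$ for $\sigma<\sigma_*-\delta$ and $\varsigma<1$ for $\sigma>\sigma_*+\delta$.*

*(c) For $\sigma\le\sigma_0$, we have $\varsigma_t\ge1+c$ at all large times at which $F_t\ge e^{-\sqrt K}$.*

All error terms are uniform in $p$, $\sigma$ and $K$. The positive term of (5) arises because nodes that share neighbours lose their input together. The negative term is due to the passive state.

Let $W$ be the Lambert function, $We^W=X$. Solving (6) gives the position of the ideal-gas curve:

$$\sigma_{\varsigma=1}=\begin{cases}\sqrt K+O(1),&p=0,\\[2pt] \dfrac{2}{1-y^2}\,W\!\Big(\dfrac{(1-y^2)\sqrt K}{2y}\Big)+o(1)\ \sim\ \dfrac{\ln K}{p(2-p)},&0<p<1\text{ fixed},\\[6pt] \ln(K/2)+o(1),&p=1.\end{cases}\tag{7}$$

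Equation (1) requires the ratio $3/2$ between the two ends of this curve. By (7) the ratio diverges as $\sqrt K/\ln K$. Also, (a) keeps the onset of activity at or below $\sigma_0$ for every $p$, so the curve is not a translate of the frontier.

We have not made the constants explicit, and the theorem does not cover $r>r_0$. It therefore does not dispute the measurements at $K=6$. It shows that (1) is not a general law of the model, and gives its replacement at large $K$.

\*\*\*

Consider now the process in which disorder grows at constant $\varsigma=1$. For $x=X/\sqrt K$ with $X$ fixed, equation (6) becomes $\sigma e^{p\sigma}=\sqrt K(1+o(1))$. Since $F\sim\sigma/K$,

$$\frac{\sigma_{\varsigma=1}}{\sqrt K}\to e^{-W(X)},\qquad \sqrt K\,F_{\varsigma=1}\to e^{-W(X)}.\tag{8}$$

The crossover thus takes place at $x$ of order $K^{-1/2}$. The total drop in coupling is asymptotic to $\sqrt K$, and the *energy loss* of [1] is $\Delta_F\sim K^{-1/2}$.

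The profile (8) is not a stretched exponential. Its tail is $(\ln X)/X$, and its local stretching exponent

$$\frac{d\ln W}{d\ln X}=\frac1{1+W(X)}\tag{9}$$

falls from $1$ to $0$ during the process.

Equation (5) also describes nearby levels. Letting $K\to\infty$ and then $\varsigma\downarrow1$, the bounds (17) below give $\sigma_\varsigma\sim|\ln(\varsigma-1)|/(2-y^2)$. On those curves the ordered and disordered couplings differ by a factor that tends to two.

In the range of (a), $\varsigma<1$ requires $\sigma\ge\ln K-O(1)$. Then (5) gives $\varsigma\ge1-O((\ln K)^2/K^2)$. Every fixed level below one therefore disappears from this range as $K$ grows.

\*\*\*

We turn to the proof. We derive an exact identity for $\varsigma$, evaluate it for independent nodes, and bound the difference. The constants $c,C$ may change from line to line.

As $N\to\infty$, the surroundings of a random node $o$ converge to an infinite network $\Gamma$ (see [7]). It is made of copies of $\mathbb Z$, called *lines*.

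- The $k$-th link of $v$ ends at $v+k$ with probability $y$. Otherwise it is a *shortcut* to a new line.
- Each node also receives a Poisson$(pK/2)$ number of shortcuts, each owned by a node of a new line.
- New lines are completed in the same way.

The lines form a tree, and every degree satisfies $d(v)\ge K/2$. Node averages of the fixed-time local quantities below converge in probability to expectations on $\Gamma$.

Let $X_t(v)$ indicate that $v$ is excited, and let $X_{-1}(v)$ indicate that it is initially passive. Take independent Bernoulli$(r)$ coins $\omega_t(v)$, $t\ge1$, and put

$$S_t=1-X_t-X_{t-1},\qquad H_t(v)=\prod_{w\sim v}(1-X_t(w)),\qquad g_t=S_tH_t,\qquad a_t=S_t-g_t .$$

The *site* $(v,t)$ is a *hole* if $H_t(v)=1$. The dynamics is $X_t=\omega_ta_{t-1}$, that is,

$$X_t=r(1-X_{t-1}-X_{t-2}-g_{t-1})+\xi_t,\qquad \xi_t=(\omega_t-r)a_{t-1}.\tag{10}$$

Write $[A,B]=\lim_N N^{-1}\mathrm{Cov}(\sum_vA(v),\sum_vB(v))$. The noise $\xi_t$ is uncorrelated with the past, and $[\xi_t,\xi_t]=(1-r)F_t$.

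We show later that the following have limits as $t\to\infty$:

$$G=\mathbb E g_t(o),\quad \chi=[X_t,X_t],\quad \chi_1=[X_t,X_{t-1}],\quad V=[g_t,g_t],\quad C_k=[X_{t-k},g_t].$$

Equation (10) gives $(1+2r)F=r(1-G)$ and

$$\chi=(1-r)F+r^2(2\chi+2\chi_1+V+2C_0+2C_1),\qquad \chi_1=-r(\chi+\chi_1+C_0).$$

Eliminating $\chi_1$, we obtain the exact identity

$$\varsigma-1=\frac{r^2\big[(1+r)(V+2C_1)+2C_0\big]-r(1-r)FG}{(1-r)(1+2r)F(1-F)}.\tag{11}$$

The *free* process $X^0_t=\omega_tS^0_{t-1}$ has the same coins and initial state, but ignores holes. A superscript $0$ marks quantities computed from it. Its nodes are independent, and in the long run each is excited, passive or susceptible with probabilities $f,f,1-2f$.

Put $u=1-f$ and $\theta=f/u$. The degree $d=d(o)$ equals $K/2$ plus independent Binomial$(K/2,y)$ and Poisson$(pK/2)$ variables. Hence $\mathbb Eu^d=h$, and weighting by $u^d$ shifts the mean degree by $O(rK)$. It follows that

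$$\begin{aligned}G^0&=(1-2f)h, & V^0&=h(1+O(\varepsilon))+\Pi,\\ C^0_0&=-f(1-2f)\,\mathbb E[(d+1)u^d]=-\sigma h(1+O(r)), & C^0_1&=f(1-2f)\,\mathbb E[(\theta d-1)u^d]=O(r\sigma h).\end{aligned}\tag{12}$$

Here the contribution of distinct pairs is

$$\Pi=(1-2f)^2\,\mathbb E\sum_{j\ne o}u^{d(o)+d(j)}(u^{-n_j}-1),$$

where $n_j$ counts the nodes common to the closed neighbourhoods of $o$ and $j$.

Nodes $j$ on other lines contribute through paths of length two that contain a shortcut, for which $n_j=1$, and through $O(K)$ direct shortcuts. Their total in the expectation is $\theta K^2h^2(1-y^2+O(r))$.

Now take $j$ on the line of $o$, at distance $k\le K$. The two degrees are independent, and links remain independent under the weight $u^{d(o)+d(j)}$. There are $K-k+O(1)$ possible common neighbours, each present with weighted probability $\pi=y^2(1+O(pr))$. Set $\lambda=-K\ln u=\sigma(1+O(r))$. Since $\ln(1+\theta\pi)=y^2\lambda/K+O(pr^2)$, the weighted mean of $u^{-n_j}$ is

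$$\exp\big[\lambda y^2(1-k/K)+O(r+pr\sigma)\big].$$

Summing over both sides of $o$,

$$\frac{r\Pi}{(1-2f)^2h^2}=\sigma^2(1-y^2+O(r))-2\sigma+2\sigma\, e^{O(r+pr\sigma)}\!\int_0^1e^{\lambda y^2z}dz.\tag{13}$$

If $y^2\le1/2$, the first two terms have a positive sum of order $\sigma^2$. If $y^2>1/2$, the last term exceeds them by a factor $e^{c\sigma}$. In both cases, integration by parts in (4) shows that (13) equals $\sigma^2e^{\lambda}\Phi(\lambda,p)e^{O(\varepsilon+pr\sigma)}$.

Equation (3) gives $he^\lambda=e^{O(pr\sigma)}$. For large $\sigma$ we also have

$$c\,(p+1/\sigma)\le-\partial_\sigma\ln\Phi\le C(p+1/\sigma).\tag{14}$$

To see this, note that $\Phi$ is a mixture of exponentials with rates in $[1-y^2,1]$, which settles $p\ge1/4$. For $p<1/4$ the integral in (4) dominates, and under its weight $1-z$ has mean of order $1/\sigma$. We may therefore replace $\lambda$ by $\sigma$, and

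$$r\Pi=\sigma^2h\,\Phi(\sigma,p)\,e^{O(\varepsilon+pr\sigma)}.\tag{15}$$

To compare the two processes put $R=g-g^0$. Let $\nabla_s$ denote the change in a quantity when the coin $\omega_s(o)$ is switched from $0$ to $1$. Define

$$M_1=r\sum_{s=1}^t\mathbb E\sum_i\Big(|\nabla_sR_t(i)|+\mathbf 1\{a_{s-1}(o)\ne S^0_{s-1}(o)\}\,|\nabla_sg^0_t(i)|\Big),$$

$$M_2=r\sum_{s=1}^t\mathbb E\sum_{i\ne j}|\nabla_sR_t(i)|\,|\nabla_sR_t(j)|.$$

The central estimate, proved in the last part, is that for all large $t$

$$\mathbb E|R_t(o)|+M_1\le e^{-(1+c)\sigma},\qquad M_2\le r^{-1}e^{-(2-y^2+c)\sigma}.\tag{16}$$

The Efron–Stein inequality [8] bounds the variance of a function of independent variables by the sum of its mean variances in each variable separately. It gives $[R_t,R_t]\le2M_1+M_2+o(1)$. The last term comes from the initial states, and we show below that it vanishes as $t\to\infty$.

Expanding (4) in powers of $\sigma$ gives

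$$c\,\sigma^{-2}e^{-\sigma(1-y^2)}\le\Phi\le e^{-\sigma(1-y^2)}.\tag{17}$$

Since $h=e^{-\sigma(1+O(r))}$, equations (12) and (15)–(17) yield $[R,R]\le e^{-c\sigma}V^0$ when $r_0$ is small. Thus $V=V^0(1+O(\varepsilon))$, and (16) also gives $G=h(1+O(\varepsilon))$.

For $C_k$ we solve (10). Apart from constants and decaying initial terms,

$$X_t=\sum_n\gamma_n(\xi_{t-n}-rg_{t-n-1}),\qquad \gamma_{-1}=0,\quad\gamma_0=1,\quad\gamma_n=-r(\gamma_{n-1}+\gamma_{n-2}),$$

with $\sum|\gamma_n|\le2$. The free process has the same form, with noise $(\omega_t-r)S^0_{t-1}$ and no $g$ term. Averaging over one coin gives

$$[\xi_s,g_t]=r(1-r)\,\mathbb E\Big[a_{s-1}(o)\sum_i\nabla_sg_t(i)\Big],\tag{18}$$

and likewise for the free process. Hence $|C_k-C^0_k|\le2rV+e^{-(1+c)\sigma}$.

Substitution gives $F=re^{O(\varepsilon)}$, and (11) becomes

$$\varsigma-1=r\Pi\, e^{O(\varepsilon)}-2r\sigma h\,e^{O(\varepsilon)}.$$

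With (15), this is (5).

For (b), note that $\Phi$ decreases strictly in $\sigma$ from $1$ to $0$. Also $e^{-\sigma}\le\Phi\le\Phi(\sigma,0)\le2/\sigma^2$, so $\ln(K/2)\le\sigma_*\le\sqrt K$. By (14),

$$|\ln(K\Phi/2)|\ge c\,(1+p\sigma)\min\{1,|\ln(\sigma/\sigma_*)|\}.$$

The errors in the exponents of (5) are at most $C\varepsilon(1+p\sigma)$. So $\varsigma-1$ has the sign of $\sigma_*-\sigma$ unless $|\ln(\sigma/\sigma_*)|\le C\varepsilon$. That exception implies $|\sigma-\sigma_*|\le\delta$.

For (c), equation (10) and the Cauchy–Schwarz inequality give

$$[X_{t+1},X_{t+1}]=(1-r)F_{t+1}+r^2[a_t,a_t],\qquad [a_t,a_t]\ge[\xi_t,a_t]^2/F_t .$$

Suppose $a_{t-1}(o)=1$. Switching on $\omega_t(o)$ lowers $a_t(o)$ by at most one and lowers no other $a_t(i)$. It raises $a_t(i)$ for each neighbour $i$ with $\omega_{t-1}(i)=0$ whose closed neighbourhood has no other coin equal to one at time $t$.

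Except with probability $e^{-cK}$, at least $K/4$ neighbours of $o$ have $\omega_{t-1}=0$ and degree at most $2K$. Since $(1-r)^{2K}\ge c$, the analogue of (18) gives $[\xi_t,a_t]\ge cKF_t-e^{-cK}$.

On the other hand, $F_{t+1}\le r\,\mathbb E[d(o)X_t(o)]\le2\sigma F_t+e^{-cK}$. At large times, $F_{t+1}\ge e^{-\sqrt K}$ therefore forces $\sigma\ge1/3$ and $F_t\ge cF_{t+1}$. Then $\varsigma_{t+1}\ge1-r+c$, which proves (c).

\*\*\*

It remains to prove (16) and the existence of the limits. The tools are known ones: the dual of the threshold contact process [9], the lifting of percolation to a covering graph [10], contours for oriented percolation [11], and paths of disagreement [12].

Put $\omega_0=X_0$ and $\omega_{-1}=X_{-1}$. Call $(v,t)$ *open* if $\omega_t(v)=1$. Call it *good* if it is open and either $t=0$ or $\omega_{t-1}(v)=\omega_{t-2}(v)=0$. Each site with $t\ge0$ is good with probability at least $r/3$.

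Given a set $D$ of discarded sites, call $(v,t)$ *weak* if there is no chain of good sites $(w_0,t),(w_1,t-1),\dots,(w_t,0)$ outside $D$ with $v\sim w_0\sim w_1\sim\cdots$. All sites of such a chain are excited, so **every hole is weak, whatever $D$ is**.

The *shadow* of $(v,t)$ consists of $(v,t),(v,t+1),(v,t+2)$. Weakness does not depend on a coin whose shadow lies in $D$.

**Lemma 1.** *Fix any realization of $\Gamma$ and any $D$ with at most 12 sites at each time. For large $\sigma$ and small $r$, sites $(v_k,t_k)$ at distinct times are all weak with probability at most $\prod_ke^{-c\,r\,d(v_k)}$.*

*Proof.* Cut every shortcut whose owner lies on the side away from $o$. This divides $\Gamma$ into pieces. In each piece all nodes keep their own links, except at most one node, the *gate*, which loses one.

Because the lines form a tree, a piece has a position map $\varphi$ into $\mathbb Z$ such that the $k$-th link of $v$ ends at position $\varphi(v)+k$. At time $t$ we exclude the following positions:

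- those not congruent to $t$ modulo 3;
- those of the sites of $D$ in the piece;
- that of the gate, and the one where its lost link would end.

Divide $\mathbb Z$ into consecutive blocks $I_b$ of length $\lfloor K/6\rfloor$. A node positioned in $I_b$ owns a link to every allowed position of $I_{b+1}\cup I_{b+2}$.

Consider $n$ *sources* $(v,t)$ in one piece, at most two at each time, counted with multiplicity. We explore backwards in time. A source with $\varphi(v)\in I_b$ *reaches* the block $(b+1,t)$ through $v$.

For each reached block, choose one node through which it was reached, and test the ends of that node's links at the allowed positions of the block. If some tested $(w,t)$ is good and $t\ge1$, the next two blocks at time $t-1$ are reached through $w$. If none is good, the block is *closed*.

The rule modulo 3 ensures that no coin is examined twice. So each reached block is closed with conditional probability at most $q=e^{-\sigma/60}$. If all sources are weak, every reached block at time $0$ is closed.

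Draw the blocks as the cells of a square lattice, with the two successors of a cell across its two lower sides. Each component of reached cells contains a source. Let its outer boundary have length $\ell$. Half of the boundary edges are lower sides, and these belong to closed cells, so the boundary specifies at least $\ell/4$ closed cells. The component spans at most $\ell/2$ times, so it holds at most $\ell$ sources.

The boundary lengths therefore add up to at least $n$. At most $\ell3^\ell$ contours of length $\ell$ surround a given cell. Assigning to each source one contour or none, the probability that all sources are weak is at most

$$q^{n/8}\Big(1+\sum_{\ell\ge4}\ell3^\ell q^{\ell/8}\Big)^n\le q_1^n,\qquad q_1=2q^{1/8}.\tag{19}$$

Now condition on the coins of all gates. These are never tested, and different pieces use different coins. Take the $(v_k,t_k)$ as sources. Whenever a cut shortcut joins a gate $w$, its owner, to $v_k$, and $(w,t_k)$ is good and outside $D$, add the source $(w,t_k-1)$. This site must also be weak; if $t_k=0$, the event is impossible. Each piece still has at most two sources at each time.

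There are at least $\sum_k(d(v_k)-K-13)_+$ candidate sites $(w,t_k)$. One residue class of times modulo 3 contains at least a third of them, and these are good independently. By (19), each of these contributes a factor at most $1-r/6$, while each original source contributes $q_1\le e^{-c\sigma}$. The product gives the claim. ∎

The constant in Lemma 1 is small, but at the final time we need the exact exponential rates. Put

$$\alpha_k=1-p^k+kp,\qquad\text{so that}\qquad\alpha_1=1,\quad\alpha_2=2-y^2,\quad\alpha_3\ge\alpha_2+p.$$

We choose a large integer $L$ depending only on the constant of Lemma 1, then a small $\eta$, and finally $r_0$ and $\sigma_0$. Call $\Gamma$ *regular* if, within distance $3L$ of $o$:

- all degrees are at most $2K$, and any $k\le3$ distinct nodes have together at least $(\alpha_k-\eta)K$ neighbours;
- each node has, on each side of its line, at least $(y/4-\eta)K$ neighbours at offsets larger than $K/4$;
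- two nodes of one line more than $K/2$ apart have together at least $(3y/2-\eta)K$ neighbours.

Up to $O(L)$, the three lower bounds hold in mean with $\eta=0$. For the first, shortcuts supply $kpK$ neighbours. A position within range of $n$ of the $k$ nodes is a neighbour with probability $1-p^n\ge(n/k)(1-p^k)$, and the numbers $n$ add up to $kK$. Chernoff bounds and a union bound now show that $\Gamma$ is irregular with probability at most $K^Ce^{-cK}$. This is at most $e^{-10\sigma}$ for small $r_0$.

**Lemma 2.** *Let $\Gamma$ be regular, let $t$ be large, and let $D$ have at most 9 sites at each time. Let $B$ consist of one or two nodes within distance $L+1$ of $o$, and let $(v,t')$ be any site with $0\le t'<t$. Then $B\times\{t\}$ and $(v,t')$ are all weak with probability at most $e^{-(\alpha_{|B|}+c)\sigma}$.*

*Proof.* Write $\alpha=\alpha_{|B|}$ and $B_0=B$. Let $B_{n+1}$ be the set of neighbours $w$ of $B_n$ for which $(w,t-n)$ is good and outside $D$. If $B\times\{t\}$ is weak, some $B_n$ is empty.

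Suppose first that $B_L\neq\emptyset$. Then there is a walk $w_0,\dots,w_L$ from $B$, with $(w_k,t-k+1)$ open for $k\ge1$ and $(w_k,t-k)$ weak for $k<L$. Add the shadows of these open sites to $D$ and apply Lemma 1. Summing over walks gives at most

$$2\Big(\max_{d\ge K/2}rd\,e^{-crd}\Big)^L\le e^{-4\sigma}.$$

For the other cases, we may assume that no node within distance $3L$ of $o$ has more than $\eta K$ open neighbours at any of the last $L+3$ times. The exception has probability at most $e^{-4\sigma}$, and we stop any exploration that reveals it. Say that an event *costs* $b$ if its conditional probability is at most $e^{-(b-C\eta)\sigma}$.

Given all coins before time $t$, the event $B_1=\emptyset$ costs $\alpha$. Weakness of $(v,t')$ depends only on those earlier coins, and Lemma 1 gives it a further factor $e^{-c\sigma}$.

There remains the case in which $B_n$ is first empty at some $2\le n\le L$. Explore backwards, looking at the two earlier coins of a site only if that site is open. Among the neighbours of any three nodes, all but $O(\eta K)$ sites are then untouched when tested. The untouched sites are good independently, with probability $r(1-r)^2$. In particular the last step costs $1$.

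Let $p>1/20$. If $|B_{n-1}|\ge3$, the last step costs $\alpha_3\ge\alpha+1/20$. Otherwise take the first $k\ge1$ with $|B_k|\le2$. Then $k<n$ and $|B_{k-1}|\ge|B|$, so step $k$ costs $\alpha$ and the total is $\alpha+1$.

Let $p\le1/20$, so that $\alpha\le1.1$, and choose a node of $B_{n-2}$. If $B_{n-1}$ misses its distant neighbours on one side, the last two steps cost $y/4+1>1.2$. Otherwise $B_{n-1}$ contains two nodes more than $K/2$ apart, and the last step costs $3y/2>1.4$.

Every case gains a fixed amount over $\alpha$, so a small $\eta$ completes the proof. ∎

We can now prove (16). Call $(v,t')$ *split* if $\nabla_sX_{t'}(v)\ne0$ or $\nabla_sX^0_{t'}(v)\ne0$. Every split site other than $(o,s)$ is open and has a split parent of one of two kinds:

- a *wait*: the parent is $(v,t'-1)$ or $(v,t'-2)$;
- a *jump* to $v$: the parent is $(w,t'-1)$ with $w\sim v$, and $(v,t'-1)$ is a hole for one of the two values of the coin.

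Choose parents by a fixed rule. In the free process only waits are needed.

If $\nabla_sg_t(i)$ or $\nabla_sg^0_t(i)$ is nonzero, then $(i,t)$ is weak, because a free hole has no good neighbour. Moreover there is a split site at $(i,t-1)$, or at time $t$ in the closed neighbourhood of $i$.

Each nonzero term of $M_1$ or $M_2$ therefore produces a tree of distinct sites rooted at $(o,s)$, to which $B=\{i\}$ or $B=\{i,j\}$ is attached. Take $D$ to be the shadow of the tree. Each of its sites then carries a factor $r$, independently of all weakness events. For the root, this factor is the prefactor in $M_1$ and $M_2$.

There are at most $C4^{J+n}$ shapes of tree with $J$ jumps and $n$ waits, and the shape determines $s$. A jump from $v$, or an attachment at $v$, can be made in at most $d(v)+1$ ways (exactly $d(v)$ for a jump). At most two such choices are made during one visit to a node. So the trees of one shape contribute at most

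$$C\,r^{1-|B|+n}\max\Big\{(rd(o))^2\prod_{\text{jumps to }v}(rd(v))^2\;\mathbb P(\text{the required sites are weak})\Big\},\tag{20}$$

where the maximum is over those trees.

Along each of the two branches the jumps occur at distinct times. Apply Lemma 1 to each branch and take the geometric mean. This bounds (20) by

$$C\,r^{1-|B|+n}(rd(o))^2e^{-c\sigma J}.\tag{21}$$

Summing (21), the trees with $J>L$ and the irregular networks contribute at most $r^{1-|B|}e^{-3\sigma}$ in expectation.

On a regular network with $1\le J\le L$, a jump supplies the extra weak site of Lemma 2. The degree factors are a fixed power of $\sigma$. These trees contribute at most $r^{1-|B|}e^{-(\alpha_{|B|}+c)\sigma}$.

For $J=0$ we find the extra weak site differently. If $X$ and $X^0$ differ at a site, trace the difference backwards on the same node. This gives a *string* of open sites, with gaps of one or two time steps, whose earliest site immediately follows a hole.

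If $\nabla_sR_t(i)\ne0$, then $R_t(i)\ne0$ for one value of the coin. So a string ends at $(i,t-1)$, or at time $t$ in the closed neighbourhood of $i$. Similarly, if $a_{s-1}(o)\ne S^0_{s-1}(o)$, then either $(o,s-1)$ is a hole or a string ends at $(o,s-1)$ or $(o,s-2)$.

Add the shadow of the string to $D$, which then has at most 9 sites at each time. Strings on nodes other than $o$ have total weight $O(\sigma)$. Strings on $o$ can share at most $n+1$ sites with the tree, so their weight is at most $C\sum_k2^kr^{(k-n-1)_+}\le C2^n$. The factor $r^n$ absorbs this, and Lemma 2 gives the same bound as before.

The strings alone, with $B=\{o\}$, bound $\mathbb E|R_t(o)|$. This proves (16).

Finally we treat the limit $t\to\infty$. The tree count applies equally to $X$, $g$ and $R$. It also applies to a change of the initial state of $o$, at the price of a factor $1/r$. By (21), the Efron–Stein terms from variables $n$ time steps in the past are at most $C_Ke^{-cn}$. In particular the contribution of the initial states vanishes.

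Next run two copies of the process with the same coins, one started at time $0$ and one started earlier. A difference at time $t$ traces back to time $0$ or $-1$ through at least $t/2$ waits and jumps. Each jump needs a hole in one of the two copies. Apply Lemma 1 to each copy and take the geometric mean. Counted backwards, the waits from a site have weight $2r$, and the jumps have weight at most $2rd\,e^{-crd/2}$. The total decays exponentially in $t$, so the local laws converge.

Decompose each covariance into its martingale increments in time. The increment $n$ steps in the past is the mean of a local function of the state, so it converges as $t\to\infty$. It is also bounded by $C_Ke^{-cn}$, so the sum converges. The convergence is locally uniform in $r$, and the finite-time quantities are continuous in $r$. Hence $F$ and $\varsigma$ exist and are continuous in $\sigma$. ∎
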